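# Non-isothermal magnetoviscoelastic fluids are well posed for continuous data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Shao and Simonett proved local well-posedness of their model of heat-conducting magnetoviscoelastic fluids when $(u_0,F_0,\theta_0,\nabla m_0)$ has more than one continuous derivative and satisfies a nonlinear compatibility condition. We prove it when these data are merely continuous, with no such condition and with uniqueness among all continuous weak solutions. This regularity is scaling critical, and below it we exhibit norm inflation. We also prove convergence to a single equilibrium and characterize all stable equilibria. The main new tool is a Carleson-type estimate for the no-slip Stokes system.

## 1. Results

Let $\Omega\subset\mathbb R^3$ be a bounded $C^3$ domain with outer normal $\nu$. Put $z=(u,F,\theta,m)$ and $\tau(m)=\Delta m+|\nabla m|^2m$. For $|m|=1$, the system of [DSS] is

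$$
\begin{aligned}
u_t+u\cdot\nabla u-\operatorname{div}(\mu(\theta)\nabla u)+\nabla\pi&=\operatorname{div}(FF^{\mathsf T}-\nabla m\odot\nabla m),\qquad \operatorname{div}u=0,\\
F_t+u\cdot\nabla F-\operatorname{div}(\kappa(\theta)\nabla F)&=(\nabla u)^{\mathsf T}F,\\
\theta_t+u\cdot\nabla\theta-\operatorname{div}(K(z)\nabla\theta)&=\mathcal D:=\mu(\theta)|\nabla u|^2+\kappa(\theta)|\nabla F|^2+\alpha(\theta)|\tau(m)|^2,\\
m_t+u\cdot\nabla m&=\alpha(\theta)\tau(m)-\beta(\theta)\,m\times\Delta m,
\end{aligned}\tag{1}
$$

with $u=0$, $F=0$, $\nu\cdot K(z)\nabla\theta=0$ and $\partial_\nu m=0$ on $\partial\Omega$. We assume only that $\mu,\kappa,\alpha,\beta,K$ are locally Lipschitz, that $\mu,\kappa,\alpha>0$, and that $K$ is symmetric positive definite.

### Previous results

The best results I know for (1) are those of [DSS], for $C^5$ coefficients:

- Local well-posedness holds for $(u_0,F_0,\theta_0,\nabla m_0)\in W^{s,p}$ with $p>5$ and $1+3/p<s\le 2-2/p$. The data must satisfy all boundary conditions, including $\nu\cdot K(z_0)\nabla\theta_0=0$. Uniqueness holds in a maximal regularity class.
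- Solutions bounded in a slightly stronger norm are global and approach the *set* of equilibria.
- Constant equilibria are stable, and nearby solutions converge exponentially.

Shao and Simonett [SS] recently treated the variant $\kappa=0$ on the whole space, with $H^s$-type data for integers $s\ge2$. That is a different system, which we do not consider.

### New results

Let $X$ be the Banach space of all $z$ with $u,F,\theta\in C(\overline\Omega)$, $m\in C^1(\overline\Omega)$, $\operatorname{div}u=0$, and $u=0$, $F=0$, $\partial_\nu m=0$ on $\partial\Omega$. Write

$$U=(z,\nabla m),\qquad \|z\|_X=\|U\|_\infty,\qquad Dz=(\nabla u,\nabla F,\nabla\theta,\nabla^2m),$$

and let $\mathcal M=\{z\in X:\min\theta>0,\ |m|=1\}$.

A *solution* on $[0,T]$ is a function $z\in C([0,T];X)$ with $Dz\in L^2((0,T)\times\Omega)$ that satisfies (1) weakly. The spatial test functions are $C^\infty_{c,\sigma}(\Omega)$ for $u$, $C_c^\infty(\Omega)$ for $F$ and $m$, and $C^1(\overline\Omega)$ for $\theta$. The last choice encodes the flux condition. For a time interval $I$, put $\mathbb W_p=W^{1,p}(I;L^p)\cap L^p(I;W^{2,p})$.

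**Theorem 1.** Let $z_0\in\mathcal M$.

(a) There is a unique maximal solution with $z(0)=z_0$, defined on an interval $[0,T_+)$. It stays in $\mathcal M$, and $\theta\ge\min\theta_0$.

(b) For $T<T_+$, the map from data to solutions is defined and Lipschitz from an $X$-neighbourhood of $z_0$ into $C([0,T];X)$.

(c) On each compact $I\subset(0,T_+)$, $U\in\mathbb W_p$ for all $p<\infty$. Thus (1) and all boundary conditions hold strongly for $t>0$.

(d) Call the solution *controlled* if $\sup_{t<T_+}\|z(t)\|_X<\infty$ and the functions $\theta(t)$, $t<T_+$, are equicontinuous. A controlled solution is global, and its orbit is precompact in $X$.

For the data of [DSS], this solution is theirs by (a), and it has the same lifespan by (c).

The principal part of (1), including the quadratic heat source, is invariant under $U\mapsto U(\lambda^2t,\lambda x)$. The norm of $X$ is therefore critical. Theorem 1 admits data $U_0\in W^{s,q}$ whenever $s>3/q$, and this threshold cannot be lowered.

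**Theorem 2.** Let $\mu\equiv1$, $K\equiv I$, $e\in\mathbb S^2$, $2\le q<\infty$ and $0\le s<3/q$. There are $u_0^\lambda\in C^\infty_{c,\sigma}(\Omega)$ such that the solutions with data $(u_0^\lambda,0,1,e)$ are global and, as $\lambda\to0$,

$$\|u_0^\lambda\|_{W^{s,q}}\to0,\qquad \sup_{t\le\lambda^2}\|\theta^\lambda(t)\|_{W^{s,q}}\to\infty .$$

The equilibria are the points $(0,0,\theta_*,m_*)\in\mathcal M$ with $\theta_*$ constant and $m_*\in H^2$ *harmonic*, meaning $\tau(m_*)=0$. Let $E(m)=\frac12\int_\Omega|\nabla m|^2$. A *local minimizer* is a local minimizer of $E$, in the $C^1$ topology, among $C^1$ maps $\overline\Omega\to\mathbb S^2$ with $\partial_\nu m=0$.

**Theorem 3.**

(a) Every controlled solution converges in $X$ to a single equilibrium. The rate is exponential if the limit is constant.

(b) An equilibrium is Lyapunov stable in $\mathcal M$ if and only if $m_*$ is a local minimizer.

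(c) Let $m_*$ be a local minimizer and let $\theta_*\in C(\overline\Omega)$ be any positive function. All data in $\mathcal M$ sufficiently close to $(0,0,\theta_*,m_*)$ give global convergent solutions.

In (c), the temperature may have arbitrarily large oscillation. Part (b) yields nonconstant stable equilibria. For example, on a shell $r_1<|x|<r_2$, any map near $x/|x|$ has degree one on each sphere. Hence $E\ge4\pi(r_2-r_1)$, with equality for $x/|x|$.

We make no claim about global existence for general large data, or about discontinuous critical data.

**Sources of the methods.** Our norms are modelled on those of Koch–Tataru [KT] and Koch–Lamm [KL]. Deducing maximal regularity from weighted estimates follows Fröhlich [Fr]. Theorem 3 uses Simon's method [Si], and (b) has a finite-dimensional precedent in [AK]. The main new step is Lemma 5, which handles the nonlocal pressure at a no-slip wall.

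## 2. Preliminaries

Let $d$ be the distance to $\partial\Omega$, and let $\Pi$ be the nearest-point projection onto $\partial\Omega$, which is $C^2$ near $\partial\Omega$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $P$ be the Helmholtz projection and $\mathbb A$ the Stokes operator. Functions on $\Omega$ are extended by zero.

### Quoted linear results

In (R1) and (R2), $1<q<\infty$ and $w$ is a Muckenhoupt $A_q$ weight. The constants depend on $w$ only through an upper bound for its characteristic $[w]_{A_q}$.

**(R1)** [Fr] If $|\arg\lambda|\le3\pi/4$ or $\lambda=0$, then $u=(\lambda+\mathbb A)^{-1}Pf$ satisfies $|\lambda|\|u\|_{L^q_w}+\|\nabla^2u\|_{L^q_w}\le C\|f\|_{L^q_w}$.

**(R2)** [DK2, Theorem 2.7, after normalizing $w(\Omega)=1$] $\|\nabla\mathbb A^{-1}P\operatorname{div}G\|_{L^q_w}\le C\|G\|_{L^q_w}$.

**(R3)** [AG] $C^\infty_{c,\sigma}$ is dense in the velocity component of $X$. For $u_0\in C^\infty_{c,\sigma}$ and small $t$, the Stokes flow $u=e^{-t\mathbb A}u_0$ and its pressure satisfy
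$$\|u\|_\infty+t^{1/2}\|\nabla u\|_\infty\le C\|u_0\|_\infty,\qquad \|d\,\nabla\pi\|_\infty\le C\|\nabla u\|_\infty .$$

**(R4)** [EI] The Dirichlet and Neumann heat kernels are symmetric and satisfy $|\nabla_x^j\Gamma(t,x,y)|\le Ct^{-(3+j)/2}e^{-c|x-y|^2/t}$ for $j\le2$, $t\le1$.

**(R5)** The following problems have maximal $L^q$ regularity on bounded time intervals, for $1<q<\infty$ and zero initial value.

- The problem $h_t-\operatorname{div}(a\nabla h)=\operatorname{div}G+f$, with Dirichlet or conormal condition, $G,f\in L^q$ and $h\in L^q(W^{1,q})$. Here $a$ is continuous and positive definite. Systems and bounded lower-order terms are allowed [DK1].
- The problem $h_t-a\Delta h=g$, $\partial_\nu h=0$, with $g\in L^q$ and $h\in\mathbb W_q$. Here $a(x)\xi=\alpha(x)\xi-b(x)\times\xi$, with $\alpha>0$ and $b$ continuous [DHP]. The matrix $a$ is normal with eigenvalues $\alpha,\alpha\pm i|b|$. So the frozen problem splits into scalar Neumann problems, and the Lopatinskii condition holds.

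For time-independent coefficients, maximal regularity persists after inserting a factor $t^\gamma$, $0\le\gamma<1-1/q$, in the norms [PS].

**(R6)** Let $p>5$. Consider problems with zero initial value, continuous elliptic leading coefficients, and first-order coefficients and right side in $L^p$. A solution in $\mathbb W_p$ exists for the no-slip Stokes system with variable viscosity [BP]. It also exists for scalar equations with the Dirichlet condition, or with an oblique condition $b\cdot\nabla h=0$ where $b\in C^{\sigma/2,\sigma}$ and $\sigma>1-1/p$ [DHP]. The first-order terms are small perturbations on short intervals, since $\mathbb W_p$ controls $\|\nabla h\|_\infty$.

### Function spaces

Fix $p>5$. For $q\in\{2,p\}$, let $\gamma=0$ if $q=2$ and $\gamma=1/2$ if $q=p$. With $Q_R(x)=(0,R^2)\times B_R(x)$ and $T\le1$, set

$$N_q(g;x,R)=R^{1-2\gamma-5/q}\|t^\gamma g\|_{L^q(Q_R(x))},\qquad \|g\|_{Y_T}=\sup_{x,\ R^2\le T}(N_2+N_p)(g;x,R),$$

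$$\|f\|_{Z_T}=\sup_{x,\ R^2\le T}\Big(R^{-3}\|f\|_{L^1(Q_R(x))}+R^{-10/p}\|tf\|_{L^{p/2}(Q_R(x))}\Big).$$

Restricting to $x\in\overline\Omega$ gives equivalent norms. Let $Y_T$ and $Z_T$ be the Banach spaces of functions on $(0,T)\times\Omega$ whose norm is finite and whose norm on $(0,T')$ tends to $0$ as $T'\to0$. Hölder's inequality gives $L^p\subset Y_T$ and

$$\|gh\|_{Z_T}\le\|g\|_{Y_T}\|h\|_{Y_T},\qquad \|g\|_{Y_T}\le C\sqrt T\,\|g\|_\infty.\tag{2}$$

Smooth compactly supported functions are dense in $Y_T$. Indeed, covering by balls of radius $\sqrt{T'}$ gives $\|g1_{t<T'}\|_{Y_T}\le C\|g\|_{Y_{T'}}$, and on functions supported in $t\ge T'$ the norm is equivalent to that of $L^p$. The same argument applies to $Z_T$.

Our solution space is
$$X_T=\{z\in C([0,T];X):Dz\in Y_T\},\qquad \|z\|_{X_T}=\sup_t\|z(t)\|_X+\|Dz\|_{Y_T}.$$

We shall also use

$$\int_0^{R^2}\!\!\int (R^2-s)^{-2}e^{-c|x-y|^2/(R^2-s)}|g(s,y)|\,dy\,ds\le C\sum_{n\in\mathbb Z^3}e^{-|n|}N_p(g;x+Rn,R).\tag{3}$$

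To prove it, scale to $R=1$ and apply Hölder's inequality on each unit ball. The kernel multiplied by $s^{-1/2}$ lies in $L^{p'}$ because $p'<5/4$.

## 3. The Stokes estimate

Let $S_{\mu_0}G$ be the energy solution of
$$u_t-\mu_0\Delta u+\nabla\pi=\operatorname{div}G,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=0.$$
The constants below are uniform for $\mu_0$ in a compact subset of $(0,\infty)$.

**Lemma 4.** Let $q\in\{2,p\}$, $w\in A_q$, $R\le1$ and $u=S_{\mu_0}G$. Then
$$\|t^\gamma\nabla u\|_{L^q(0,R^2;L^q_w)}\le C\|t^\gamma G\|_{L^q(0,R^2;L^q_w)}.$$
If $q=p$, $x_0\in\overline\Omega$ and $w\ge1$ on $B_R(x_0)$, then also
$$|u(R^2,x_0)|\le CR^{-5/p}\|t^{1/2}G\|_{L^p(0,R^2;L^p_w)}.$$
The constants depend on $w$ only through a bound for $[w]_{A_q}$.

*Proof.* By rescaling time and by density, take $\mu_0=1$ and $G\in C_c^\infty$. Write $\|\cdot\|$ for the norm of $L^q_w$, at first for any $1<q<\infty$.

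*An interpolation inequality.* If $u=v+y$ and $0<\ell\le2$, then
$$\|\nabla u\|\le C(\ell^{-1}\|u\|+\|\nabla v\|+\ell\|\nabla^2y\|).\tag{4}$$
Indeed, each $x\in\Omega$ is the vertex of a convex cone in $\Omega\cap B_\ell(x)$ containing a ball of radius $c\ell$. Let $\varphi$ be a bump function of integral one on that ball, and let $\mathsf M$ be the maximal operator. Integration along segments gives $|\nabla y(x)-\int\varphi\nabla y|\le C\ell\,\mathsf M(\nabla^2y)(x)$. Integration by parts gives $|\int\varphi\nabla y|\le C\ell^{-1}\mathsf Mu(x)+C\mathsf M(\nabla v)(x)$. Muckenhoupt's maximal theorem now gives (4).

*The resolvent.* Let $|\arg\lambda|\le3\pi/4$, $|\lambda|\ge1/2$ and $\ell=|\lambda|^{-1/2}$. By (R1) and (4) with $v=0$, we have $\|\nabla(\lambda+\mathbb A)^{-1}Pf\|\le C\ell\|f\|$. By duality, $u_\lambda=(\lambda+\mathbb A)^{-1}P\operatorname{div}G$ satisfies $\|u_\lambda\|\le C\ell\|G\|$.

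Write $u_\lambda=v+y$ with $v=\mathbb A^{-1}P\operatorname{div}G$ and $y=-\lambda\mathbb A^{-1}u_\lambda$. Then $\|\nabla v\|\le C\|G\|$ by (R2), and $\|\nabla^2y\|\le C\ell^{-1}\|G\|$ by (R1). So (4) gives $\|\nabla u_\lambda\|\le C\|G\|$. The contour formula for the semigroup yields, for bounded $t$,
$$\|\nabla^je^{-t\mathbb A}P\operatorname{div}G\|\le Ct^{-(1+j)/2}\|G\|,\qquad j=0,1.\tag{5}$$

*Maximal regularity.* Put $\mathcal R(\lambda)G=\nabla u_\lambda$. By Cauchy's estimate, the operators $\mathcal R(1+i\xi)$ and $\xi\mathcal R'(1+i\xi)$, $\xi\in\mathbb R$, are uniformly bounded on $L^2_w$ for every $w\in A_2$. Rubio de Francia extrapolation gives the corresponding $\ell^2$-valued inequality on $L^q_w$, which is $R$-boundedness.

Weis's multiplier theorem [W] states that $R$-boundedness of these two families makes $\mathcal R(1+i\xi)$ a Fourier multiplier on $L^q(\mathbb R;L^q_w)$. Its constant has no further dependence on $w$, since $L^q_w$ is isometric to $L^q$. Applying the multiplier to $e^{-t}G$ shows that $\mathcal T=\nabla S_1$ is bounded on $L^q(0,R^2;L^q_w)$.

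For the time weight we argue as in [PS]. By (5),
$$\|t^{1/2}\mathcal TG(t)-\mathcal T(s^{1/2}G)(t)\|\le Ct^{-1/2}\int_0^t\|G(s)\|\,ds .$$
Since $p>2$, Hardy's inequality bounds the $L^p_t$ norm of the right side by $C\|t^{1/2}G\|_{L^p(L^p_w)}$.

*The pointwise bound.* Sobolev's inequality at scale $\sqrt t\le R$ and (5) give
$$|e^{-t\mathbb A}P\operatorname{div}G|(x_0)\le Ct^{-1/2-3/(2p)}\|G\|.$$
Insert this in Duhamel's formula and use Hölder's inequality, noting that $\frac12+\frac3{2p}<1-\frac1p$. ∎

An $A_q$ weight is never integrable on $\mathbb R^3$, so Lemma 4 alone gives no uniformly local estimate. We therefore use a vector potential to move the force into a boundary layer. On that layer, the weight $(1+|x|)^{-5/2}$ is integrable.

**Lemma 5.** Let $\varepsilon=1/(8p)$, $G\in Y_T$, $u=S_{\mu_0}G$, $x_0\in\overline\Omega$ and $R^2\le T$. For $q\in\{2,p\}$ put
$$\Lambda_q=\sup_{y\in\mathbb R^3}\,(1+|y-x_0|/R)^{-\varepsilon}N_q(G;y,R).$$
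Then $N_q(\nabla u;x_0,R)\le C\Lambda_q$ and $|u(R^2,x_0)|\le C\Lambda_p$.

*Proof.* By density take $G\in C_c^\infty$. Translate and rescale so that $x_0=0$ and $R=1$, and normalize $\Lambda_q=1$. Lemma 4 keeps its constants on the rescaled domain, because $[w]_{A_q}$ is invariant under translations and dilations. Write $[g]_y=N_q(g;y,1)$ and $\langle y\rangle=1+|y|$, so that $[G]_y\le\langle y\rangle^\varepsilon$.

*Step 1: a potential for the force.* On $\mathbb R^3$ let $H_0=(-\Delta)^{-1}\operatorname{curl}\operatorname{div}G$. Then $\operatorname{curl}H_0-\operatorname{div}G$ is a gradient. The map $G\mapsto H_0$ is a Calderón–Zygmund operator, whose kernel satisfies $|k(x)|+|x||\nabla k(x)|\le C|x|^{-3}$. Put
$$H=H_0-\int_{|\xi|>1}k(-\xi)G(t,\xi)\,d\xi .$$
Then $\operatorname{curl}H=\operatorname{curl}H_0$. We claim that
$$[H]_y\le C\langle y\rangle^{2\varepsilon}.\tag{6}$$

Let $\rho=4\langle y\rangle$. There are three contributions to $[H]_y$.

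- The part of $H_0$ generated by $G1_{B_2(y)}$ contributes at most $C\rho^\varepsilon$, by $L^q$ boundedness.
- The other terms generated by $G1_{B_\rho(0)}$ contribute at most $C\rho^\varepsilon\log\rho$, by summing the bound for $k$ over unit cubes.
- For $|\xi|>\rho$ and $x\in B_1(y)$, we have $|k(x-\xi)-k(-\xi)|\le C\rho|\xi|^{-4}$. This part contributes at most $C\rho^\varepsilon$.

This proves (6).

*Step 2: the whole-space flow.* Let $\psi(t)=\int_0^te^{\mu_0(t-s)\Delta}H(s)\,ds$ on $\mathbb R^3$. Apply maximal regularity for the heat equation, with weight $t^\gamma$, to $H1_{B_2(y)}$. Apply Gaussian decay to the rest. This gives
$$\sum_{j\le2}[\nabla^j\psi]_y\le C\sum_{n\in\mathbb Z^3}e^{-|n|}[H]_{y+n}\le C\langle y\rangle^{2\varepsilon}.\tag{7}$$
If $q=p$, then (3) also gives $|\psi(1,0)|+|\nabla\psi(1,0)|\le C$.

*Step 3: the boundary layer.* Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{x\in\Omega:d\ge1\}$ and with derivatives bounded by absolute constants. The field $v=\operatorname{curl}(\chi\psi)$ is solenoidal, and it vanishes near $\partial\Omega$ and at $t=0$. By Step 2, it satisfies both claimed bounds.

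The difference $u-v$ solves the Stokes problem with force $\operatorname{curl}J$, where
$$J=(1-\chi)H+2\mu_0\nabla\chi\cdot\nabla\psi+\mu_0\psi\Delta\chi\quad\text{in }\Omega .$$
This force is the divergence of a matrix with entries $0$ and $\pm J_i$. Moreover, $J$ is supported in $\{d\le1\}$, and $[J]_y\le C\langle y\rangle^{2\varepsilon}$ by (6) and (7).

Since $\partial\Omega$ is a finite union of Lipschitz graphs, $\{d\le1\}\cap B_{2^j}(0)$ is covered by $C2^{2j}$ unit balls, uniformly in the rescaling. Take $w=2^{5/2}\langle x\rangle^{-5/2}\in A_1\subset A_q$. As $2\varepsilon q\le1/4$,
$$\|t^\gamma J\|^q_{L^q(0,1;L^q_w)}\le C\sum_{j\ge0}2^{2j}\,2^{-5j/2}\,2^{j/4}\le C.$$
Lemma 4 gives both bounds for $u-v$. ∎

## 4. The linear system

Consider the decoupled equations

$$
\begin{aligned}
u_t-\operatorname{div}(a_1\nabla u)+\nabla\pi&=\operatorname{div}G_1,& F_t-\operatorname{div}(a_2\nabla F)&=\operatorname{div}G_2+f_2,\\
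\theta_t-\operatorname{div}(a_3\nabla\theta)&=\operatorname{div}G_3+f_3,& m_t-a_4\Delta m&=G_4,
\end{aligned}\tag{8}
$$

with $z(0)=z_0$. Solutions are defined as for (1), so the flux condition is $\nu\cdot(a_3\nabla\theta+G_3)=0$.

Call $a$ *admissible* if it is continuous on $[0,T]\times\overline\Omega$, $a_1,a_2>0$, $a_3$ is symmetric positive definite, and $a_4\xi=\alpha\xi-b\times\xi$ with $\alpha>0$. Each equation then has at most one solution. To see this, test the difference of two solutions with itself, or, in the last equation, with its Laplacian, using $a_4\xi\cdot\xi=\alpha|\xi|^2$.

**Proposition 6.** Let $a^*$ be admissible and independent of time. There are $T_0,\delta_0,C_0>0$ with the following property. If $T\le T_0$, $a$ is admissible and $\|a-a^*\|_\infty\le\delta_0$, then for all $z_0\in X$, $G\in Y_T$ and $f\in Z_T$, problem (8) has a solution $z\in X_T$, and
$$\|z\|_{X_T}\le C_0(\|z_0\|_X+\|G\|_{Y_T}+\|f\|_{Z_T}).$$
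This holds for each equation separately.

*Proof.* For small $\rho$ and $x_0\in\overline\Omega$, define
$$\Xi(x)=x+\zeta(d/\rho)(\Pi(x)-x),\qquad \phi_\rho(x)=\exp\Big(-\sqrt{1+|\Xi(x)-x_0|^2/\rho^2}\Big).$$
Then $\phi_\rho$ is comparable to $e^{-|x-x_0|/\rho}$, $|\nabla^j\phi_\rho|\le C\rho^{-j}\phi_\rho$ for $j\le2$, and $\partial_\nu\phi_\rho=0$.

**Step 1: $a=(1,1,I,I)$ and $G=0$.**

By density we may take $f,u_0,F_0$ smooth and compactly supported, and $\theta_0,m_0\in C^2(\overline\Omega)$ with zero normal derivative. For the last two, take a smooth approximation $n$ and add $\zeta(d/\delta)\,d\,(\partial_\nu n)\circ\Pi$. This correction is $O(\delta)$ in $C^0$ and at most $C\|\partial_\nu n\|_\infty+O(\delta)$ in $C^1$.

For such data $z\in\mathbb W_p$, so $z\in X_T$ and only the estimate is needed. Normalize the data to have norm at most one.

*Velocity.* (R3) bounds $\|u\|_\infty$ and $N_p(\nabla u)$, and gives $|\nabla\pi|\le Ct^{-1/2}/d$. Integrate this along inward normals to depth $R$, and then along paths of length $O(R)$ at depth at least $cR$. For a suitable $\pi_0(t)$ we obtain
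$$|\pi-\pi_0(t)|\le Ct^{-1/2}\log(2+R/d)\quad\text{on }\Omega\cap B_{2R}(x_0).$$
The integral of the right side over this set is at most $CR^3t^{-1/2}$. Test the equation with $\eta^2u$, where $\eta$ is a standard cutoff between $B_R(x_0)$ and $B_{2R}(x_0)$. This gives
$$\iint_{Q_R(x_0)}|\nabla u|^2\le CR^3+CR^2\int_0^{R^2}t^{-1/2}dt\le CR^3 .$$

*Deformation and temperature.* Let $h$ be $F$ or $\theta$, and let $W=(r^2/2,r^2)\times B_r(x)$. We claim that
$$\|h\|_{L^\infty(W)}+r^{1-5/p}\|\nabla h\|_{L^p(W)}\le C.\tag{9}$$
By (R4), the initial value and $f1_{t<r^2/4}$ contribute at most $C$ to $|h|+r|\nabla h|$ on $W$. This uses the $L^1$ part of the $Z_T$ norm.

For $f1_{t>r^2/4}$, use the $L^{p/2}$ part and Young's inequality on balls of radius $r$, and sum using Gaussian decay. The majorants of $\Gamma$ and $\nabla\Gamma$ lie in $L^{(p/2)'}$ and $L^{p'}$ in space-time, because $(p/2)'<5/3$ and $p'<5/4$. This proves (9).

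Cover $Q_R(x_0)$ by sets $W$, using $C(R/r_k)^3$ of them for each $r_k^2=2^{-k}R^2$. Then (9) gives
$$\|t^{1/2}\nabla h\|_{L^p(Q_R(x_0))}^p\le CR^3\sum_k r_k^2\le CR^5.$$
Finally, testing with $\eta^2h$ bounds $N_2(\nabla h)$, since $h$ is bounded and $\int_0^{R^2}\!\int\eta^2|f|\le CR^3$.

*Magnetization.* The Neumann kernel has integral one and $m_0$ is Lipschitz. So (R4) gives
$$t^{-1/2}|m-m_0|+|\nabla m|+t^{1/2}|\nabla^2m|\le C .$$
Only $N_2(\nabla^2m)$ remains. The function $n=\phi_R(m-m_0(x_0))$ satisfies the Neumann condition, and
$$\|\nabla n(0)\|_2^2+\int_0^{R^2}\|n_t-\Delta n\|_2^2\,dt\le CR^3 .$$
Test with $-\Delta n$ and use $\|\nabla^2n\|_2\le C\|\Delta n\|_2$. This gives $\int_0^{R^2}\|\nabla^2n\|_2^2\,dt\le CR^3$. That suffices, since $|\nabla^2m|\le C|\nabla^2n|+C/R$ on $B_R(x_0)$.

**Step 2: the velocity, for $a=a^*$ and $u_0=0$.**

Put $b_s=1+s(a_1^*-1)$ for $0\le s\le1$, and let $\omega$ be the bounded modulus of continuity of $a_1^*$. Suppose $u$ solves the problem with viscosity $b_s$, and $\nabla u\in Y_T$. For each $x_0$,
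$$u=S_{b_s(x_0)}\big(G_1+(b_s-b_s(x_0))\nabla u\big).$$
Lemma 5 therefore gives
$$\|\nabla u\|_{Y_T}\le C\|G_1\|_{Y_T}+C\sup_{\rho\ge1}\big(\rho^{-\varepsilon}\omega(\rho\sqrt T)\big)\|\nabla u\|_{Y_T}.$$
The supremum tends to $0$ with $T$. Hence $\|\nabla u\|_{Y_T}\le C\|G_1\|_{Y_T}$ for small $T$, uniformly in $s$.

By Lemma 5, $\mathcal T=\nabla S_1$ is bounded on $Y_T$. Let $L_sV=V-\mathcal T((b_s-1)V)$. Then $V-L_sV$ is the gradient of the solution with viscosity $b_s$ and $G_1=(b_s-1)L_sV$. Thus $\|V\|_{Y_T}\le C\|L_sV\|_{Y_T}$. Since $L_0=I$, the method of continuity shows that $L_1$ is invertible.

With $V=L_1^{-1}\mathcal TG_1$, the required solution is $u=S_1(G_1+(a_1^*-1)V)$. Lemma 5 bounds its supremum. Approximating the force by smooth functions shows that $u$ is continuous and vanishes on $\partial\Omega$.

**Step 3: the other components, for $a=a^*$, $z_0=0$ and $f=0$.**

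Take $G\in C_c^\infty$. By (R5), the solutions exist and $\nabla F,\nabla\theta,\nabla^2m\in L^p\subset Y_T$. Let $\|g\|_*=\|t^\gamma g\|_{L^q((0,R^2)\times\Omega)}$. For the two problems in (R5) we have, respectively,
$$\|\nabla h\|_*+R^{-1}\|h\|_*\le C(\|G\|_*+R\|f\|_*),\qquad \sum_{j\le2}R^{j-2}\|\nabla^jh\|_*\le C\|g\|_*.\tag{10}$$

We justify the powers of $R$. By the inequalities of Young and Hardy, convolution in time with $t^{-1/2}$ and with $1$ has norm at most $CR$ and $CR^2$ for $\|\cdot\|_*$.

- In the first problem, subtract the solution of the heat equation with source $f$, which (R4) estimates. Then (R5) bounds $\nabla h$. To bound $h$, apply (R4) to $h_t-\Delta h=\operatorname{div}(G+(a-I)\nabla h)+f$.
- In the second problem, integrate $h_t$ in time and interpolate.

Now let $\phi=\phi_{LR}$ with $L\ge1$. For $h=F$ or $\theta$, and for $m$,
$$(\phi h)_t-\operatorname{div}(a\nabla(\phi h))=\operatorname{div}(\phi G-h\,a\nabla\phi)-(G+a\nabla h)\cdot\nabla\phi,$$
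$$(\phi m)_t-a_4\Delta(\phi m)=\phi G_4-a_4(2\nabla\phi\cdot\nabla m+m\Delta\phi),$$
with boundary conditions of the same type. Let $\mathcal I$ denote $\|\phi\nabla h\|_*+R^{-1}\|\phi h\|_*$ in the first case and $\sum_{j\le2}R^{j-2}\|\phi\nabla^jm\|_*$ in the second. Then (10) gives
$$\mathcal I\le C\|\phi G\|_*+C\mathcal I/L .$$
Fix $L$ large enough to absorb the last term, and then take $T_0$ so small that $\phi_{LR}$ is defined. The exponential decay of $\phi$ gives
$$\|(\nabla F,\nabla\theta,\nabla^2m)\|_{Y_T}\le C\|G\|_{Y_T}.$$

Next, rewrite these equations with the Laplacian on the left, replacing $G$ by $G+(a-I)\nabla h$ or $G_4+(a_4-I)\Delta m$. Then (R4) and (3) bound the suprema of $F,\theta,m,\nabla m$. Continuity and the boundary conditions of $X$ follow by smooth approximation of the new forces. Density extends the result to all $G\in Y_T$.

**Step 4: the general case.** For $a=a^*$, subtract the solution from Step 1 and apply Steps 2 and 3 to the remainder. For $a$ near $a^*$, move $(a-a^*)Dz$ into $G$ and sum a Neumann series. ∎

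## 5. Proof of Theorem 1

System (1) is (8) with
$$a(z)=\big(\mu(\theta),\ \kappa(\theta),\ K(z),\ \alpha(\theta)I-\beta(\theta)\,m\times\big),\qquad f(z)=((\nabla u)^{\mathsf T}F,\ \mathcal D),$$
$$G(z)=\big(FF^{\mathsf T}-\nabla m\odot\nabla m-u\otimes u,\ -u\otimes F,\ -\theta u,\ \alpha(\theta)|\nabla m|^2m-u\cdot\nabla m\big).$$
Both $a$ and $G$ are locally Lipschitz functions of $U$. Each entry of $f$ is a sum of terms $c(U)g_1g_2$, where $c$ is locally Lipschitz and each $g_i$ is $1$ or an entry of $(\nabla u,\nabla F,\nabla^2m)$.

### Existence

Fix $z_*\in X$ and put $a^*=a(z_*)$. For $\delta\le1$ and $\sqrt T\le\delta^2$, let
$$\mathcal B=\{z\in X_T:\ \sup_t\|z(t)-z_*\|_X+\|Dz\|_{Y_T}\le\delta\}.$$
For $z\in\mathcal B$, let $\Phi(z)$ solve (8) with coefficients $a^*$, initial value $z_0$, and forces $G(z)+(a(z)-a^*)Dz$ and $f(z)$. By (2), these forces have norm at most $C\delta^2$ in $Y_T\times Z_T$. As functions of $z\in\mathcal B$, they have Lipschitz constant at most $C\delta$.

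Choose $\delta$ with $C_0C\delta\le1/2$. The unforced solution with initial value $z_*$ belongs to $X_{T_0}$. So for small $T$ it satisfies the inequality defining $\mathcal B$ with $\delta/4$ in place of $\delta$. If $\|z_0-z_*\|_X\le\delta/(4C_0)$, then $\Phi$ is a contraction of $\mathcal B$. Its fixed point solves (1), and two such solutions satisfy
$$\|z-\tilde z\|_{X_T}\le2C_0\|z_0-\tilde z_0\|_X.\tag{11}$$
By a finite covering, the existence time and the $X_T$ bound are uniform on a neighbourhood of any compact subset of $X$.

### Uniqueness

Let $z$ be any solution, and take $z_*=z(0)$. For small $T$, Proposition 6 applies with $a=a(z)$. Also $G(z)\in L^\infty\subset Y_T$. Linear uniqueness now gives, in order:

1. $\nabla u,\nabla^2m\in Y_T$.
2. Hence $(\nabla u)^{\mathsf T}F\in Z_T$, and so $\nabla F\in Y_T$.
3. Hence $\mathcal D\in Z_T$, and so $\nabla\theta\in Y_T$.

Thus $z\in X_T$. After decreasing $T$, it lies in $\mathcal B$ and is the fixed point. Continuation gives a unique maximal solution. Iterating (11) along the compact set $z([0,T])$ proves (b).

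### Regularity

**Lemma 7.** If a solution satisfies $\|z\|_{X_T}\le M$, with $T$ small, and $0<\sigma<1-5/p$, then $\|U(T)\|_{C^\sigma}\le C(M,T,\sigma)$.

*Proof.* On $[T/2,T]$, write the system as (8) with coefficients $(1,1,I,I)$. The forces $G$ and $f$ are bounded in $L^p$ and $L^{p/2}$. By (5), (R4) and the Gagliardo–Nirenberg inequality, the operators $e^{-t\mathbb A}P\operatorname{div}$, $e^{t\Delta}\operatorname{div}$ and $\nabla e^{t\Delta}$ map $L^p$ to $C^\sigma$ with norm $O(t^{-(1+\sigma+3/p)/2})$. Likewise, $e^{t\Delta}$ maps $L^{p/2}$ to $C^\sigma$ with norm $O(t^{-(\sigma+6/p)/2})$.

These functions of $t$ lie in $L^{p'}(0,1)$ and $L^{(p/2)'}(0,1)$, respectively, which bounds the Duhamel terms. The free evolution of $z(T/2)$ is handled by the pointwise derivative bounds in Step 1 of Proposition 6. ∎

Now work on compact subintervals of $(0,T_+)$. By uniqueness, the solution does not depend on $p$. Since the local existence time is uniform along compact orbit segments, $Dz\in L^p$ for every finite $p$. In particular, $m\in\mathbb W_p$ and $\nabla a(z)\in L^p$.

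Multiply $u$ and $F$ by a time cutoff and write their equations in nondivergence form. By (R6), these linear problems have solutions in $\mathbb W_p$. By weak uniqueness, $u,F\in\mathbb W_p$.

Lemma 7 gives spatial Hölder continuity of $\theta$ with every exponent below one. Testing its equation with a normalized bump function of radius $r$ shows that the corresponding average changes by $O(r^{1-5/p})$ in time $r^2$. Hence $\theta$, and therefore $K(z)$, lies in $C^{\sigma/2,\sigma}$ for all $\sigma<1$. The same cutoff argument, now with the oblique condition $K(z)\nu\cdot\nabla\theta=0$, gives $\theta\in\mathbb W_p$. In particular, $\nabla a_4$ is bounded.

Finally, let $n$ be $m$ times a time cutoff. Then $n_t=a_4\Delta n+g$ with $g\in L^p(W^{1,p})$. By (R5), there is $v\in L^p(W^{1,p})$ solving the conormal problem
$$v_t=\operatorname{div}(a_4\nabla v+(\nabla a_4)v+\nabla g)$$
with zero initial value. Let $\tilde n$ be the time primitive of $a_4v+g$ that vanishes initially. Integrating the equation in time gives $\Delta\tilde n=v$ and $\partial_\nu\tilde n=0$. Thus $\tilde n\in L^p(W^{3,p})\cap W^{1,p}(W^{1,p})$, and $\tilde n$ solves the same problem as $n$. So $n=\tilde n$, which proves (c).

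### Constraints and energy

The function $g=|m|^2-1$ satisfies
$$g_t+u\cdot\nabla g=\alpha\Delta g+2\alpha|\nabla m|^2g,\qquad \partial_\nu g=0,\qquad g(0)=0 .$$
Testing with $g-\Delta g$ gives $\frac d{dt}\|g\|_{H^1}^2\le C\|g\|^2_{H^1}$, so $g=0$. Since $\mathcal D\ge0$, testing the temperature equation with the negative part of $\theta-\min\theta_0$ shows that its $L^2$ norm is nonincreasing for $t>0$. This norm tends to zero as $t\to0$. This completes (a).

Put $\mathcal E=\frac12\int(|u|^2+|F|^2)+E(m)$ and $\mathsf D=\int\mathcal D$. Test the four equations with $u$, $F$, $1$ and $-\Delta m$. As in [DSS], the coupling terms cancel, because
$$(\nabla u)^{\mathsf T}F:F=FF^{\mathsf T}:\nabla u,\qquad \int u\cdot\operatorname{div}(\nabla m\odot\nabla m)=\int(u\cdot\nabla m)\cdot\Delta m .$$
We obtain
$$\mathcal E'=-\mathsf D,\qquad \frac d{dt}\int\theta=\mathsf D.\tag{12}$$
Let $\bar\theta$ be the spatial mean of $\theta$. While $\|z\|_X\le M$, we also have, with constants depending on $M$,
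$$\|u\|_2+\|F\|_2+\|\tau(m)\|_2+\|m_t\|_2\le C\sqrt{\mathsf D},\qquad \frac d{dt}\|\theta-\bar\theta\|_2^2+c\|\theta-\bar\theta\|_{H^1}^2\le C\mathsf D.\tag{13}$$
These follow from Poincaré's inequality, the identity $m\times\Delta m=m\times\tau(m)$, and testing with $\theta-\bar\theta$.

### Continuation

Let $z$ be controlled. By (12) and (13), $\mathsf D$, $\|\nabla\theta\|_2^2$ and $\|m_t\|_2^2$ are integrable on $(0,T_+)$. Hence $t\mapsto(\theta,m)$ is uniformly continuous into the dual of $C^1(\overline\Omega)$. Its range is precompact in $C(\overline\Omega)$, so it is uniformly continuous into $C(\overline\Omega)$.

The coefficients $a_1,a_2,a_4$ depend only on $(\theta,m)$. By a finite covering, there is $T\in(0,T_+)$ such that Proposition 6 applies to the equations for $u,m,F$ on every $[t,t+T]\subset[0,T_+)$, with uniform constants. As in the uniqueness proof, this bounds $\nabla u,\nabla^2m,\nabla F$ in $Y_T$.

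The proof of Lemma 7, applied to these three equations, bounds $u,F,\nabla m$ in $C^\sigma$ for all $t\in[T,T_+)$. So the orbit is precompact in $X$. The local existence time is uniform on it, and therefore $T_+=\infty$. ∎

## 6. Proof of Theorem 2

Assume $0\in\Omega$, and fix a nonzero $\varphi\in C^\infty_{c,\sigma}(B_1)$. Put
$$\sigma=3/q-s\in(0,3/2],\qquad r=3/\sigma\ge2,\qquad k=3\sigma/5<1,$$
and let $u_0^\lambda=\lambda^{-k}\varphi(x/\lambda)$. Then $\|u_0^\lambda\|_{W^{s,q}}\le C\lambda^{\sigma-k}\to0$.

Also $\|u_0^\lambda\|_{H^{1/2}}\le C\lambda^{1-k}\to0$. By the Fujita–Kato theorem [FK], for small $\lambda$ the Navier–Stokes equations have a global regular solution $u$ with this initial value. Take $F=0$ and $m=e$, and solve the now linear equation for $\theta$. By uniqueness, this is the solution of (1).

Set $v=\lambda^ku(\lambda^2t,\lambda y)$ and $\Theta=\lambda^{2k}(\theta(\lambda^2t,\lambda y)-1)$. On $\Omega/\lambda$,
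$$v_t-\Delta v+\lambda^{1-k}v\cdot\nabla v+\nabla\tilde\pi=0,\qquad \Theta_t-\Delta\Theta+\lambda^{1-k}v\cdot\nabla\Theta=|\nabla v|^2,$$
with $v(0)=\varphi$ and $\Theta(0)=0$.

The energy identity bounds $v$ in $L^\infty(L^2)$ and $\nabla v$ in $L^2(L^2)$. Every weak limit as $\lambda\to0$ solves the Stokes system on $\mathbb R^3$, and so equals $e^{t\Delta}\varphi$. By lower semicontinuity, $\int_0^1\int_{B_1}|\nabla v|^2\ge c>0$ for small $\lambda$.

Test the equation for $\Theta$ with a fixed cutoff between $B_1$ and $B_2$, moving all spatial derivatives onto the cutoff. This gives $c\le C\sup_{t\le1}\|\Theta(t)\|_{L^2(B_2)}$. Since $r\ge2$, scaling back yields
$$\sup_{t\le\lambda^2}\|\theta(t)-1\|_{L^r}\ge c\lambda^{3/r-2k}=c\lambda^{-\sigma/5}\to\infty .$$
The embedding $W^{s,q}\subset L^r$ completes the proof. ∎

## 7. Proof of Theorem 3

Let $H^2_\nu$ denote $H^2$ with the Neumann condition.

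**Lemma 8.** Let $m_*$ be harmonic. There are $\rho,C>0$ and $\vartheta\in[1/2,1)$ such that
$$|E(m)-E(m_*)|^\vartheta\le C\|\tau(m)\|_2$$
for all $\mathbb S^2$-valued $m\in H^2_\nu\cap C^1(\overline\Omega)$ with $\|m-m_*\|_{C^1}\le\rho$.

*Proof.* We use the following case of [FM, Theorem 2]. Let a Banach space $V$ embed continuously and densely in a Hilbert space $H$. Let $\mathcal F$ be a $C^2$ function near $0\in V$ whose gradient $\mathcal G$ is analytic with values in $H$. If $\mathcal G(0)=0$ and $\mathcal G'(0):V\to H$ is Fredholm of index zero, then $|\mathcal F(v)-\mathcal F(0)|^\vartheta\le C\|\mathcal G(v)\|_H$ near $0$, for some $\vartheta\in[1/2,1)$.

Let $P_*=I-m_*\otimes m_*$, $H=P_*L^2$ and $V=P_*H^2_\nu$. Put $\Psi(v)=(m_*+v)/|m_*+v|$ and $\mathcal F=E\circ\Psi$. Then
$$\mathcal G(v)=-P_*\tau(\Psi(v))/|m_*+v|,\qquad \mathcal G'(0)v=-P_*\Delta v-|\nabla m_*|^2v .$$
The map $\mathcal G$ is analytic, because $H^2$ is a Banach algebra and $\tau:H^2\to L^2$ is a continuous polynomial.

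Split the Neumann Laplacian $H^2_\nu\to L^2$, which has index zero, into blocks orthogonal and parallel to $m_*$. The off-diagonal blocks have order one, so they are compact. The parallel block is the scalar operator $\Delta-|\nabla m_*|^2$, which has index zero. Hence $P_*\Delta|_V$, and with it $\mathcal G'(0)$, is Fredholm of index zero.

The inverse of $\Psi$ is $m\mapsto m/(m\cdot m_*)-m_*$. So the inequality holds in an $H^2$-neighbourhood of $m_*$. If $\|m-m_*\|_{C^1}\le\rho$ and $\|\tau(m)\|_2\le\rho$, elliptic regularity gives $\|m-m_*\|_{H^2}\le C\rho$, which settles this case for small $\rho$. If $\|\tau(m)\|_2>\rho$, it suffices to enlarge $C$. ∎

Suppose that on $[t_1,t_2]$ a solution satisfies $\|z\|_X\le M$, $\|m-m_*\|_{C^1}\le\rho$ and $e(t):=\mathcal E(t)-E(m_*)\ge0$. Lemma 8 and (13) give $e^\vartheta\le C\sqrt{\mathsf D}$, since $2\vartheta\ge1$. By (12) and (13), $-(e^{1-\vartheta})'\ge c\|m_t\|_2$ while $e>0$. Once $e$ vanishes, $\mathsf D$ and $m_t$ vanish too. Therefore
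$$\|m(t_2)-m(t_1)\|_2\le Ce(t_1)^{1-\vartheta}.\tag{14}$$

We will use repeatedly that the topologies of $L^2$ and $X$ agree on compact subsets of $X$.

**Proof of (a).** The orbit is precompact and $\mathsf D$ is integrable. Choose $t_n\to\infty$ with $\mathsf D(t_n)\to0$ and $z(t_n)$ convergent in $X$. By (13), the limit has $u=0$, $F=0$ and a harmonic map $m_*$. Thus $e(t)$ decreases to $0$.

Choose $\eta>0$ such that, along the orbit, $\|m-m_*\|_2\le\eta$ implies $\|m-m_*\|_{C^1}\le\rho/2$. For large $n$,
$$\eta_n:=\|m(t_n)-m_*\|_2+Ce(t_n)^{1-\vartheta}<\eta .$$
By (14), $m(t)$ cannot reach the boundary of the $C^1$-ball of radius $\rho$ after time $t_n$. So $\sup_{t\ge t_n}\|m(t)-m_*\|_2\le\eta_n\to0$, and $m(t)\to m_*$ in $C^1$.

Since $e\to0$, we get $u,F\to0$ in $L^2$. By (12), $\bar\theta$ converges, and by (13), $\theta-\bar\theta\to0$ in $L^2$. Compactness gives convergence in $X$.

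Suppose $m_*$ is constant. Then $\|\nabla m\|_\infty\to0$, and
$$\|\nabla m\|_2\le C\|\Delta m\|_2\le C\|\tau(m)\|_2+C\|\nabla m\|_\infty\|\nabla m\|_2 .$$
Hence $\mathcal E\le C\mathsf D$ for large $t$, so $\mathcal E(t)=\int_t^\infty\mathsf D$ decays exponentially. By (12) and (13), $U$ converges exponentially in $L^2$. Interpolation with the uniform Hölder bound from Lemma 7 gives an exponential rate in $X$.

**Proof of (b).** Let $z_*$ be an equilibrium, and let $\mathcal N_\rho$ be the closed ball of radius $\rho$ about it in $\mathcal M$. Take $\rho$ arbitrarily small. Then Lemma 8 applies on $\mathcal N_\rho$, and solutions starting there exist for a common time $T$. By Lemma 7, their values at time $T$ lie in a compact set $\mathcal K\subset X$ containing $z_*$. So a solution that stays in $\mathcal N_\rho$ is controlled, and converges by (a).

Suppose $m_*$ is a local minimizer, and decrease $\rho$ so that $E(m)\ge E(m_*)$ on $\mathcal N_\rho$. Choose $\eta$ such that $z\in\mathcal K$ and $\|z-z_*\|_2\le\eta$ imply $\|z-z_*\|_X\le\rho/2$. If $z_0$ is close to $z_*$, then $z(t)\in\mathcal N_{\rho/2}$ for $t\le T$, by (11). As long as the solution stays in $\mathcal N_\rho$, (12) gives
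$$\tfrac12(\|u\|_2^2+\|F\|_2^2)+\int_0^t\mathsf D\le e(0).$$
Together with (12)–(14), this yields $\|z(t)-z_*\|_2\le\eta$ if $z_0$ is close enough to $z_*$. For such times $t\ge T$ we also have $z(t)\in\mathcal K$, and hence $z(t)\in\mathcal N_{\rho/2}$. The solution therefore never leaves $\mathcal N_\rho$, and $z_*$ is stable.

Conversely, suppose $z_*$ is stable but $m_*$ is not a local minimizer. Choose $z_0=(0,0,\theta_*,m_0)$ with $E(m_0)<E(m_*)$, so close to $z_*$ that the solution stays in $\mathcal N_\rho$. It converges to an equilibrium in $\mathcal N_\rho$ with $E(m_\infty)\le E(m_0)<E(m_*)$. But Lemma 8 forces $E(m_\infty)=E(m_*)$, a contradiction.

**Proof of (c).** Consider the solution starting at $(0,0,\theta_*,m_*)$. While $m(t)$ is near $m_*$,
$$E(m_*)\le\mathcal E(t)\le\mathcal E(0)=E(m_*).$$
So $\mathsf D=0$ and $m_t=0$. By continuation, $u=0$, $F=0$ and $m=m_*$ on all of $[0,T_+)$.

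The temperature thus solves $\theta_t=\operatorname{div}(K(0,0,\theta,m_*)\nabla\theta)$ with the conormal condition. By the maximum principle, it stays between $\min\theta_*$ and $\max\theta_*$, so the equation is uniformly parabolic. The De Giorgi–Nash theorem, applied at the boundary after flattening and reflection, gives a uniform Hölder bound away from $t=0$.

This solution is therefore controlled, and it converges to the equilibrium $(0,0,\bar\theta_*,m_*)$. By the proof of (b), that equilibrium has a neighbourhood in $\mathcal M$ whose points all give global convergent solutions. By Theorem 1(b), every solution starting near $(0,0,\theta_*,m_*)$ enters this neighbourhood. ∎
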